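\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\cM{{\mathcal M}}
\newcommand\one{{\mathbf 1}}
\newcommand\Dprod{\Delta_{n-1}\times\Delta_{d-1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Axioms for lattice point bijections]{Axioms for the lattice point bijections of matching fields and triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loho and Smith showed that a linkage matching field, and likewise a triangulation of a product of two simplices, is determined by a bijection between degree vectors. We determine exactly which bijections occur. For linkage matching fields the answer is one inequality on connected sets of lattice points. For triangulations it is a unimodality condition on each coordinate together with a bound on the number of simultaneous peaks. This answers a question of Loho and Smith, and a question of Postnikov in the case of products of simplices. In both settings bijectivity follows from the axioms.

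We also give a closed formula for a triangulation of any root polytope in terms of its bijection, and we show that $\Dprod$ has $2^{\Theta(n^{d-1})}$ triangulations for each fixed $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(n,d)$-matching field} chooses a bijection $M_\sigma\colon\sigma\to[d]$ for every $d$-subset $\sigma$ of an $n$-set $L$. It is \emph{linkage} if, on every $(d+1)$-subset of $L$, the union of these matchings is a tree in which all nodes of $[d]$ have degree two. Such a field has one \emph{Chow covector} for each $(n-d+1)$-subset of $L$; this is a bipartite graph on $L\sqcup[d]$. A triangulation of $\Dprod$ is also a family of bipartite graphs on $L\sqcup[d]$, namely the spanning trees that index its maximal simplices. In both cases, pairing the left degree vector of each graph with its right degree vector gives a bijection between two sets of lattice points. This paper describes the bijections that arise.

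\subsection{Motivation and Former Work}
Sturmfels and Zelevinsky \cite{SZ} conjectured that the Chow covectors give a bijection onto the lattice points of $(n-d+1)\Delta_{d-1}$. Bernstein and Zelevinsky \cite{BZ} treated coherent fields. Loho and Smith proved the conjecture for all linkage fields and showed that the bijection determines the field \cite[Theorems 3.23 and 3.29]{LS}.

The bijection attached to a triangulation of a root polytope is due to Postnikov, who asked for an intrinsic description of these bijections \cite[Section 12]{Pos}. It determines the triangulation, by \cite[Theorem 4.2]{LS} for $\Dprod$ and by Galashin, Nenashev and Postnikov \cite{GNP} in general. Loho and Smith listed some necessary conditions and asked for an axiom system for the lattice point pairs of $\Dprod$ \cite[Question 4.5 and Corollary 4.6]{LS}.

Several axiom systems for triangulations are known, among them matching ensembles \cite{OY} and trianguloids \cite{GNP}. Yao \cite{Yao} compares them and adds new ones, and \cite{JYYZ} extends several of them to root polytopes. These systems are phrased in terms of the graphs. To our knowledge, no characterisation in terms of the degree vectors alone has been given, for triangulations or for linkage matching fields.

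\subsection{Our Results}
Let $m=n-d+1$, and let $\rho$ be any map from the lattice points of $m\Delta_{d-1}$ to the $m$-subsets of $L$. Theorem~\ref{thm:chow} says that $\rho$ comes from the Chow covectors of a linkage matching field if and only if
\[
\Bigl|\bigcap_{v\in C}\rho(v)\Bigr|\ \le\ \sum_{i=1}^d\ \min_{v\in C}v_i
\qquad\text{for every non-empty connected set $C$ of lattice points.}
\]

For triangulations, say that a function \emph{peaks} at $v$ in direction $i$ if its value at $v$ is at least its value at every lattice point $w$ with $w_k\le v_k$ for all $k\ne i$. Let $u(v)+\one$ be the left degree vector of the tree with right degree vector $v+\one$. Theorem~\ref{thm:formula} shows that this tree contains the edge $(j,i)$ precisely when $u_j$ peaks at $v$ in direction $i$. So the single coordinate $u_j$ determines all edges at $j$. This holds for every root polytope.

Theorem~\ref{thm:axioms} characterises the maps $u$ that come from triangulations of $\Dprod$: each coordinate is unimodal, in a sense extending that for sequences, and at most $v_i+1$ coordinates peak at $v$ in direction $i$. Neither compatibility of trees nor the hexagon axiom of \cite{GNP} is assumed. Both characterisations can be tested in time polynomial in the number of lattice points. We do not obtain a characterisation for arbitrary root polytopes; Example~\ref{ex:bridge} shows an obstruction.

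There are two by-products. A pre-trianguloid is a trianguloid as soon as its trees have distinct left degree vectors (Corollary~\ref{cor:distinct}). Also, with $K=\binom{n+d-2}{d-1}$, the bound $K!$ of \cite[Corollary 4.3]{LS} on the number of triangulations improves to $2^{O(K)}$ for fixed $d\ge3$, and this is the true order of the exponent (Theorem~\ref{thm:count}).

\subsection{Overview}
Section~\ref{sec:topes} fixes notation. Section~\ref{sec:linkage} treats linkage matching fields and Section~\ref{sec:triang} treats triangulations; they can be read independently. Section~\ref{sec:open} discusses what remains open.

\section{Topes and cones}\label{sec:topes}

Throughout, $n,d\ge2$, the left nodes form an $n$-set $L$ and the right nodes are $[d]$. An edge $(j,i)$ has $j\in L$ and $i\in[d]$. We write $|x|$ for the coordinate sum of $x$, and
\[
\Delta(k)=\{v\in\ZZ_{\ge0}^d : |v|=k\}.
\]
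The \emph{facets} of $\Delta(k)$ are the sets $\{v_i=0\}$. Two points are \emph{adjacent} if they differ by $e_p-e_q$ with $p\neq q$, and connectedness refers to this adjacency. For $v\in\Delta(k)$ and $\emptyset\ne I\subseteq[d]$, define the \emph{cone}
\[
C_I(v)=\{w\in\Delta(k) : w_l\le v_l\text{ for all }l\notin I\}.
\]
The cone $C_i(v)=C_{\{i\}}(v)$ consists of the points reached from $v$ by steps $e_i-e_l$. If $w\in C_I(v)$ and $i\in I$, then $C_i(w)\subseteq C_I(v)$. Monotonicity along the cones $C_i$ is a known theme: it appears in the combinatorial sectors of \cite{LS}, in axiom (T3) of \cite{GNP} and in the partial orders $\ge_i$ of \cite{AFL}.

We identify a map from a subset of $L$ to $[d]$ with its graph. Its \emph{degree vector} lists the sizes of its fibres. A \emph{tope} is such a map defined on all of $L$; empty fibres are allowed. Two forests are \emph{compatible} if they do not contain different perfect matchings on the same node set. Distinct topes with equal degree vectors are incompatible \cite[Lemma 2.7]{LS}. Hence two topes with equal degree vectors coincide if they lie in one tree, or in two compatible trees.

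For a spanning tree $T$ on $L\sqcup[d]$ and $i\in[d]$, let $T^i$ be the tope that sends each left node to its neighbour on the path to $i$. If $T$ has right degree vector $b+\one$, then $T^i$ has degree vector $b+e_i$, and its fibre over $i$ is the whole neighbourhood of $i$. The topes $T^i$ and $T^k$ differ exactly at the left nodes of the path from $i$ to $k$. In particular,
\begin{equation}\label{eq:agree}
\text{if $p$ and $q$ are neighbours of $j$ in $T$, then $T^p$ and $T^q$ agree outside $j$.}
\end{equation}

The next lemma is essentially \cite[Proposition 3.4]{GNP}.

\begin{lemma}\label{lem:tree}
Let $b\in\Delta(n-1)$, and let $\tau_1,\dots,\tau_d$ be topes such that $\tau_i$ has degree vector $b+e_i$ and $\tau_i^{-1}(k)\subseteq\tau_k^{-1}(k)$ for all $i,k$. Then their union $T$ is a spanning tree with right degree vector $b+\one$, and $T^i=\tau_i$ for all $i$.
\end{lemma}
\begin{proof}
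The neighbourhood of $k$ in $T$ is $\tau_k^{-1}(k)$, so $T$ has right degree vector $b+\one$ and $n+d-1$ edges. Let $J\sqcup I$ be a component of $T$. Then $I\ne\emptyset$, and $J=\tau_i^{-1}(I)$ for every $i$. So $\sum_{k\in I}(b+e_i)_k$ does not depend on $i$, which forces $I=[d]$. Thus $T$ is a spanning tree. It contains $T^i$ and $\tau_i$, and these have the same degree vector.
\end{proof}

\section{Linkage matching fields}\label{sec:linkage}

Let $n\ge d$ and $m=n-d+1$, so that $|\Delta(m)|=\binom nm$. For a matching field $\cM=(M_\sigma)$ and an $m$-subset $S\subseteq L$, the \emph{Chow covector} on $S$ is the map
\[
S\to[d],\qquad j\mapsto M_{(L\setminus S)\cup\{j\}}(j).
\]
We use two facts about a linkage field $\cM$. Each $v\in\Delta(m)$ is the degree vector of exactly one Chow covector \cite[Theorem 3.23]{LS}; we denote its domain by $\rho_\cM(v)$. Chow covectors with adjacent degree vectors agree wherever both are defined \cite[Lemma 3.27]{LS}.

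\subsection{Chow systems}
Call a family of maps $\Omega_v\colon\rho(v)\to[d]$, indexed by $v\in\Delta(m)$ and with $\rho(v)\subseteq L$, \emph{concordant} if $\Omega_v$ and $\Omega_{v'}$ agree on $\rho(v)\cap\rho(v')$ whenever $v$ and $v'$ are adjacent. A \emph{Chow system} is a concordant family in which each $\Omega_v$ has degree vector $v$. The Chow covectors of a linkage field form a Chow system, and we first prove the converse. We write
\[
A_j=\{v\in\Delta(m) : j\in\rho(v)\}.
\]
The injection in the next proof is the one used by Mirzakhani and Vondr\'ak \cite{MV} to count monochromatic cells of Sperner labellings.

\begin{lemma}\label{lem:topes}
Let $(\Omega_v)$ be concordant, with $|\rho(v)|=m$ and $\Omega_v(\rho(v))\subseteq\supp v$ for all $v$. For each $w\in\Delta(m-1)$ there is a tope $\tau_w$ such that, for all $i$,
\[
\Omega_{w+e_i}\subseteq\tau_w\qquad\text{and}\qquad\tau_w^{-1}(i)=\Omega_{w+e_i}^{-1}(i).
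\]
Moreover, $\Omega_v(j)=i$ implies $C_i(v)\subseteq A_j$.
\end{lemma}
\begin{proof}
The map $A_j\to\Delta(m-1)$, $v\mapsto v-e_{\Omega_v(j)}$, is injective. Indeed, two distinct points with the same image would be adjacent, so the same unit vector would be subtracted from both. Since
\[
\sum_{j\in L}|A_j|=m\binom nm=n\binom{n-1}{m-1}=n\,|\Delta(m-1)|,
\]
all these maps are bijections. So for each $w$ and $j$ there is a unique $i$ with $\Omega_{w+e_i}(j)=i$, and we put $\tau_w(j)=i$. The points $w+e_1,\dots,w+e_d$ are pairwise adjacent, so each $\Omega_{w+e_k}$ is contained in $\tau_w$.

If $\Omega_v(j)=i$ and $v_k>0$, then $\tau_{v-e_k}(j)=i$, and hence $\Omega_{v-e_k+e_i}(j)=i$. Iterating gives the last claim.
\end{proof}

\begin{proposition}\label{prop:system}
Every Chow system is the family of Chow covectors of a linkage matching field. In particular, $\rho$ is a bijection onto $\binom Lm$.
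\end{proposition}
\begin{proof}
We use induction on $m$. If $m=1$, then $\Omega_{e_i}$ is a single edge at $i$. By concordance these $d$ edges have distinct left nodes. They form a perfect matching, and they are its Chow covectors.

Let $m\ge2$. The tope $\tau_w$ of Lemma~\ref{lem:topes} has degree vector $w+\one$. For $c\in\Delta(m-2)$ we have
\[
\tau_{c+e_i}^{-1}(k)=\Omega_{c+e_i+e_k}^{-1}(k)\subseteq\tau_{c+e_k}^{-1}(k).
\]
By Lemma~\ref{lem:tree}, there is a spanning tree $T_c$ with right degree vector $c+2\cdot\one$ and $T_c^i=\tau_{c+e_i}$ for all $i$.

Fix $j\in L$. For $w\in\Delta(m-1)$ put $p=\tau_w(j)$, and let $\Omega^j_w$ be $\Omega_{w+e_p}$ with the edge $(j,p)$ removed. It has degree vector $w$. If $w=c+e_i$, then $p$ is a neighbour of $j$ in $T_c$, and $\Omega_{w+e_p}\subseteq\tau_{c+e_p}=T_c^p$. By \eqref{eq:agree}, the maps $\Omega^j_{c+e_1},\dots,\Omega^j_{c+e_d}$ are therefore restrictions of a single map on $L\setminus\{j\}$. Any two adjacent points of $\Delta(m-1)$ have the form $c+e_i$, $c+e_k$. Hence $(\Omega^j_w)$ is a Chow system on $L\setminus\{j\}$. By induction it consists of the Chow covectors of a linkage field $\cM^j$.

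If $S$ is an $m$-set and $j\in S$, then $S\setminus\{j\}$ is the domain of some $\Omega_w^j$. So $\rho$ is surjective, and hence bijective. Write $\Omega[S]$ for the member of the system with domain $S$, and define
\[
M_\sigma(k)=\Omega[(L\setminus\sigma)\cup\{k\}](k)\qquad\text{for }k\in\sigma\in\tbinom Ld .
\]
For any $j\notin\sigma$, this is the matching of $\cM^j$ on $\sigma$. Thus $\cM=(M_\sigma)$ is a matching field, and its Chow covector on $S$ is $\Omega[S]$ by construction.

If $m\ge3$, every $(d+1)$-subset misses some $j$, so linkage is inherited from $\cM^j$. If $m=2$, then $M_{L\setminus\{j\}}$ consists of the edges $\Omega^j_{e_i}$ and so lies in the tree $T_0$, whose right nodes have degree two. An edge $(k,i)$ of $T_0$ must then belong to $M_{L\setminus\{j\}}$, where $j$ is the other neighbour of $i$. So the union of the matchings is $T_0$, and $\cM$ is linkage.
\end{proof}

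\subsection{The characterisation}
For a non-empty set $C\subseteq\Delta(m)$, let $\bigwedge C$ be its coordinatewise minimum.

\begin{theorem}\label{thm:chow}
For any map $\rho\colon\Delta(m)\to\binom Lm$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\rho=\rho_\cM$ for a linkage $(n,d)$-matching field $\cM$.
\item[(b)] $\bigl|\bigcap_{v\in C}\rho(v)\bigr|\le\bigl|\bigwedge C\bigr|$ for every non-empty connected $C\subseteq\Delta(m)$.
\item[(c)] No connected component of any $A_j$ meets all facets of $\Delta(m)$, and $\bigl|\bigcap_{w\in C_i(v)}\rho(w)\bigr|\le v_i$ for all $v$ and $i$.
\end{enumerate}
In this case the Chow covector $\Omega_v$ of $\cM$ with degree vector $v$ is given by
\begin{equation}\label{eq:chow}
\Omega_v^{-1}(i)=\bigcap_{w\in C_i(v)}\rho(w).
\end{equation}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $J=\bigcap_{v\in C}\rho(v)$. By concordance and connectedness, all $\Omega_v$ with $v\in C$ have the same restriction to $J$. The degree vector of this restriction has sum $|J|$ and is coordinatewise at most every $v\in C$.

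(b)$\Rightarrow$(c). A component $C$ of $A_j$ has $\bigwedge C\ne0$, so it misses a facet. The cone $C_i(v)$ is connected and $\bigwedge C_i(v)=v_ie_i$.

(c)$\Rightarrow$(a). For each $j$ and each component $C$ of $A_j$, choose a facet $\{v_i=0\}$ missed by $C$, and put $\Omega_v(j)=i$ for all $v\in C$. This family satisfies the hypotheses of Lemma~\ref{lem:topes}, which gives
\[
\Omega_v^{-1}(i)\subseteq\bigcap_{w\in C_i(v)}\rho(w).
\]
The right side has at most $v_i$ elements, and the sizes of the left sides add up to $m=|v|$. So equality holds and $\Omega_v$ has degree vector $v$. Now Proposition~\ref{prop:system} applies.

The same inclusion and count, applied to the Chow covectors of any linkage field $\cM$ with $\rho_\cM=\rho$, prove \eqref{eq:chow}.
\end{proof}

\begin{example}
Let $(n,d)=(4,3)$, and let $\cM$ be the field whose linkage tree joins the right node $i$ to the left nodes $i$ and $i+1$. Then $\rho_\cM(2e_i)=\{i,i+1\}$, and $\rho_\cM$ sends $e_1+e_2$, $e_2+e_3$, $e_1+e_3$ to $\{1,3\}$, $\{2,4\}$, $\{1,4\}$. Exchanging the values $\{1,3\}$ and $\{2,4\}$ gives another bijection. It comes from no linkage field, since now $A_2=\{2e_1,e_1+e_2,2e_2\}$ is connected and meets all three facets.
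\end{example}

\section{Triangulations of $\Dprod$ and their lattice point pairs}\label{sec:triang}

\subsection{Reading off the trees}
Let $G$ be a connected bipartite graph on $L\sqcup[d]$. Its \emph{root polytope} $Q_G$ is the convex hull of the points $(e_j,e_i)$ with $(j,i)\in G$. For the complete bipartite graph it is $\Dprod$. Let $V_G\subseteq\Delta(n-1)$ be the set of $v$ such that $v+\one$ is the right degree vector of a spanning tree of $G$.

We use the following facts from \cite[Sections 11 and 12]{Pos}. The maximal simplices of a triangulation of $Q_G$ correspond to pairwise compatible spanning trees. For each $v\in V_G$, exactly one of them, $T_v$, has right degree vector $v+\one$, and their left degree vectors are distinct. The set $V_G$ consists of the lattice points of an integral generalised permutohedron. So if $v,w\in V_G$ and $v_i<w_i$, then $v+e_i-e_k\in V_G$ for some $k$ with $v_k>w_k$. In particular, every point of $C_i(v)\cap V_G$ is reached from $v$ by steps $e_i-e_k$ inside $V_G$.

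Let $N_j(v)$ be the neighbourhood of the left node $j$ in $T_v$, and put $u_j(v)=|N_j(v)|-1$. We call $u=(u_j)_{j\in L}$ the \emph{degree map} of the triangulation. A function $h\colon V_G\to\RR$ \emph{peaks at $v$ in direction $i$} if $h(w)\le h(v)$ for all $w\in C_i(v)\cap V_G$.

The next lemma is a variant of \cite[Lemma 2.11]{LS}.

\begin{lemma}\label{lem:step}
Let $v$ and $v'=v+e_i-e_p$ lie in $V_G$, where $i\ne p$. Then $T_v^i=T_{v'}^p$, and $N_j(v)\subseteq N_j(v')$ for every $j$ with $T_v^i(j)=p$.
\end{lemma}
\begin{proof}
Both topes have degree vector $v+e_i$, so they are equal by compatibility. Let $l\in N_j(v)$. Changing the value of $T_v^i$ at $j$ from $p$ to $l$ gives a tope in $T_v$ with degree vector $v'+e_l$. By compatibility it equals $T_{v'}^l$, so $l\in N_j(v')$.
\end{proof}

\begin{theorem}\label{thm:formula}
In any triangulation of $Q_G$, an edge $(j,i)$ of $G$ belongs to $T_v$ if and only if $u_j$ peaks at $v$ in direction $i$. In that case it belongs to $T_w$ for all $w\in C_i(v)\cap V_G$.
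\end{theorem}
\begin{proof}
Let $(j,i)\in T_v$ and $v'=v+e_i-e_k\in V_G$ with $k\ne i$. By Lemma~\ref{lem:step}, $T_{v'}^k(j)=T_v^i(j)=i$. The same lemma, applied to the step from $v'$ to $v$, gives $i\in N_j(v')\subseteq N_j(v)$. Iterating shows that $i\in N_j(w)\subseteq N_j(v)$ for all $w\in C_i(v)\cap V_G$.

Now let $(j,i)\in G\setminus T_v$ and $p=T_v^i(j)$. Replacing $(j,p)$ by $(j,i)$ in $T_v$ gives a spanning tree of $G$, so $v'=v+e_i-e_p\in V_G$. By Lemma~\ref{lem:step}, $N_j(v)\subseteq N_j(v')$. If equality holds, then $(j,i)\notin T_{v'}$ and we repeat the step. The $i$th coordinate increases each time, so we eventually reach $w\in C_i(v)\cap V_G$ with $N_j(v)\subsetneq N_j(w)$. Hence $u_j$ does not peak at $v$ in direction $i$.
\end{proof}

\subsection{Pre-trianguloids}
From now on we consider $\Dprod$ and write $V=\Delta(n-1)$. A \emph{pre-trianguloid} \cite{GNP} is a family of topes $(\tau_a)_{a\in\Delta(n)}$ such that $\tau_a$ has degree vector $a$ and
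\begin{equation}\label{eq:mono}
\tau_a(j)=i\quad\Longrightarrow\quad\tau_{a'}(j)=i\ \text{ for all }a'\in C_i(a).
\end{equation}
By Lemma~\ref{lem:tree}, for each $v\in V$ the union $T_v$ of the topes $\tau_{v+e_i}$ is a spanning tree with $T_v^i=\tau_{v+e_i}$. The neighbourhood of $j$ in $T_v$ is
\[
N_j(v)=\{i : \tau_{v+e_i}(j)=i\}.
\]
By \cite[Theorem 3.6]{GNP}, the trees $T_v$ form a triangulation of $\Dprod$ if and only if the following \emph{hexagon axiom} holds. For all $z\in\Delta(n+1)$ and distinct $i,p,k\in\supp z$,
\[
\tau_{z-e_i}^{-1}(p)\ne\tau_{z-e_k}^{-1}(p)\ \Longrightarrow\
\tau_{z-e_i}^{-1}(k)=\tau_{z-e_p}^{-1}(k)\ \text{ and }\ \tau_{z-e_k}^{-1}(i)=\tau_{z-e_p}^{-1}(i).
\]
The pre-trianguloid is then called a \emph{trianguloid}.

We replace this axiom by a condition on one left node at a time. For $z\in\Delta(n+1)$ and $j\in L$, define
\[
F_{z,j}\colon\supp z\to\supp z,\qquad k\mapsto\tau_{z-e_k}(j).
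\]
Note that $F_{z,j}$ swaps $p\neq q$ exactly when $z=v+e_p+e_q$ with $v\in V$ and $p,q\in N_j(v)$.

\begin{lemma}\label{lem:wall}
If $F_{z,j}$ has a fixed point, then it is constant. If it swaps $p\ne q$, then its image is $\{p,q\}$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:mono}, since $z-e_k\in C_p(z-e_p)$ for $k,p\in\supp z$.

For the second, put $v=z-e_p-e_q$. Suppose that $s=F_{z,j}(k)\notin\{p,q\}$ for some $k$. Then $k\notin\{p,q\}$, so $v_k>0$. By \eqref{eq:agree}, the topes $\tau_{v+e_p}$ and $\tau_{v+e_q}$ have a common restriction $\alpha$ to $L\setminus\{j\}$. Put $\beta=\tau_{z-e_k}$. Let $D$ be the directed graph on $[d]$ with one arc $\alpha(x)\to\beta(x)$ for each $x\ne j$ with $\alpha(x)\ne\beta(x)$.

The tree $T=T_{v-e_k+e_p}$ satisfies $T^k=\tau_{v+e_p}$ and $T^q=\beta$. These two topes differ exactly along the path from $k$ to $q$, and at $j$ they take the values $p$ and $s$. So $D$ together with the arc $p\to s$ forms a simple directed path from $k$ to $q$. The maximal directed path in $D$ starting at $k$ is therefore unique, and it ends at $p$. Exchanging the roles of $p$ and $q$ shows that it ends at $q$, a contradiction.
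\end{proof}

\begin{proposition}\label{prop:cycles}
If no $F_{z,j}$ has a cycle of length at least three, then the trees $T_v$ form a triangulation.
\end{proposition}
\begin{proof}
Fix $z$. By Lemma~\ref{lem:wall}, each $F_{z,j}$ either is constant, or swaps a pair $p,q$ and has image $\{p,q\}$. Form a graph $\Gamma$ on $\supp z$ with an edge $j$ joining $p$ and $q$ for each $j$ of the second kind. (It plays the role of the right linkage trees in \cite{OY,Yao}.) For $l\in\supp z$, orient each edge $j$ towards $F_{z,j}(l)$. Then $\tau_{z-e_l}^{-1}(p)$ consists of the nodes $j$ with $F_{z,j}\equiv p$ and the edges pointing to $p$.

For $l=p$ no edge points to $p$, so there are exactly $z_p-1$ nodes with $F_{z,j}\equiv p$. For $l\ne p$ it follows that exactly one edge points to $p$. Hence the component of $\Gamma$ containing $l$ has one edge fewer than it has vertices, and every other component has as many edges as vertices. As $l$ is arbitrary, $\Gamma$ is a tree, and it is oriented away from $l$.

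Thus $\tau_{z-e_l}^{-1}(p)$ depends on $l\neq p$ only through the first edge of the path from $p$ to $l$ in $\Gamma$. If this fibre differs for $l=i$ and $l=k$, then $p$ lies on the path from $i$ to $k$. The paths from $k$ to $i$ and from $k$ to $p$ then start with the same edge, and so do the paths from $i$ to $k$ and from $i$ to $p$. This is the hexagon axiom.
\end{proof}

For $n=2$, the next statement is the classical fact that a tournament is transitive if and only if its scores are distinct.

\begin{corollary}\label{cor:distinct}
A pre-trianguloid is a trianguloid if and only if its trees have distinct left degree vectors.
\end{corollary}
\begin{proof}
Necessity is Postnikov's result recalled above. Conversely, if the vectors $(|N_j(v)|-1)_{j\in L}$ are distinct, then by counting they run through all $x\in\ZZ_{\ge0}^L$ with $|x|=d-1$. Fix $j$. By Lemma~\ref{lem:wall}, the number of $z$ for which $F_{z,j}$ swaps a pair is
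\[
\sum_{v\in V}\binom{|N_j(v)|}2=\sum_{|x|=d-1}\binom{x_j+1}2=\binom{n+d-1}{d-2}=|\Delta(n+1)|-|\Delta(n)|.
\]
The $z$ for which $F_{z,j}$ is constant are the $|\Delta(n)|$ distinct points $a+e_{\tau_a(j)}$ with $a\in\Delta(n)$. This accounts for every $z$, so Proposition~\ref{prop:cycles} applies.
\end{proof}

\subsection{The axioms}

\begin{definition}
A function $h\colon V\to\RR$ \emph{descends from $v$ in direction $i$} if no step $e_i-e_k$ inside $C_i(v)$ increases it. Equivalently, it peaks in direction $i$ at every point of $C_i(v)$. It is \emph{unimodal} if for every $a\in\Delta(n)$ there is an $i\in\supp a$ such that $h$ descends from $a-e_i$ in direction $i$.
\end{definition}

For $d=2$ this is the usual notion of a unimodal sequence. We consider two axioms for a family $(h_j)_{j\in L}$ of real functions on $V$.
\begin{enumerate}
\item[(U)] Every $h_j$ is unimodal.
\item[(P)] For all $v\in V$ and $i\in[d]$, at most $v_i+1$ of the $h_j$ peak at $v$ in direction $i$.
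\end{enumerate}

Assume (U) and (P). Let $a\in\Delta(n)$. For $i\in\supp a$, let $X_i$ be the set of $j$ such that $h_j$ peaks at $a-e_i$ in direction $i$. These sets cover $L$ by (U), and $|X_i|\le a_i$ by (P). So they are the fibres of a tope $\tau_a$ with degree vector $a$. The direction that (U) provides for $h_j$ and $a$ must then be $\tau_a(j)$. Consequently, whenever $h_j$ peaks at a point in some direction, it descends from that point in that direction. This gives \eqref{eq:mono}. So $(\tau_a)$ is a pre-trianguloid, and $N_j(v)$ is the set of directions in which $h_j$ peaks at $v$.

\begin{lemma}\label{lem:key}
Assume \textup{(U)} and \textup{(P)}, fix $j$, and write $h=h_j$ and $N=N_j$. Let $v\in V$.
\begin{enumerate}
\item[(i)] If $p,q\in N(v)$ are distinct, then $h(w)<h(v)$ for every other point $w\in V$ on the line $v+\ZZ(e_p-e_q)$.
\item[(ii)] Let $\emptyset\ne I\subseteq N(v)$ and $k\in\supp v\setminus I$. If $p\in I$ maximises $h(v-e_k+e_p)$, then $I\subseteq N(v-e_k+e_p)$.
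\item[(iii)] Let $p\in N(v)$, $k\in\supp v\setminus\{p\}$ and $v'=v-e_k+e_p$. If $h(v')=h(v)$, then $N(v)\subseteq N(v')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $w$ an \emph{$I$-point} if $I\subseteq N(w)$. We start with two observations about a $\{p,q\}$-point $v$.

First, $v$ is the only $\{p,q\}$-point on the line $v+\ZZ(e_p-e_q)$. By symmetry, consider $w=v+t(e_p-e_q)$ with $t\ge1$. Then $w+e_q\in C_p(v+e_p)$, so $\tau_{w+e_q}(j)=p$ and $q\notin N(w)$.

Second, for $k\in\supp v\setminus\{p,q\}$,
\begin{equation}\label{eq:descent}
\text{one of $v-e_k+e_p$ and $v-e_k+e_q$ is a $\{p,q\}$-point.}
\end{equation}
Indeed, $\tau_{v-e_k+e_p+e_q}(j)\in\{p,q\}$ by Lemma~\ref{lem:wall}; say it equals $q$. Then $q\in N(v-e_k+e_p)$. Also $p\in N(v-e_k+e_p)$, because this point lies in $C_p(v)$. Note that $h$ is at most $h(v)$ at both points in \eqref{eq:descent}.

(i) The lines of direction $e_p-e_q$ are indexed by the coordinates outside $\{p,q\}$. Iterating \eqref{eq:descent} shows that each such line meeting $C_{\{p,q\}}(v)$ contains a $\{p,q\}$-point at which $h\le h(v)$. Any maximiser of $h$ on $C_{\{p,q\}}(v)$ peaks in the directions $p$ and $q$, so it is the unique $\{p,q\}$-point of its line. Hence the maximum is $h(v)$, and no other point on the line through $v$ attains it.

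(ii) We have $p\in N(v-e_k+e_p)$, since this point lies in $C_p(v)$. Let $q\in I\setminus\{p\}$. The two points in \eqref{eq:descent} lie on one line of direction $e_p-e_q$. By (i), the $\{p,q\}$-point among them has the strictly larger value of $h$. So it is $v-e_k+e_p$.

(iii) By (i), $k\notin N(v)$. We have $h(v-e_k+e_q)\le h(v)=h(v')$ for all $q\in N(v)$, so (ii) applies with $I=N(v)$.
\end{proof}

\begin{proposition}\label{prop:ordinal}
If real functions $(h_j)_{j\in L}$ on $V$ satisfy \textup{(U)} and \textup{(P)}, then the graphs
\[
T_v=\{(j,i) : h_j\text{ peaks at $v$ in direction }i\},\qquad v\in V,
\]
are the trees of a triangulation of $\Dprod$. If $h_j$ takes values in $\ZZ_{\ge0}$, then $h_j(v)\ge|N_j(v)|-1$ for all $v$.
\end{proposition}
\begin{proof}
Fix $j$, and write $h=h_j$ and $N=N_j$. Suppose that some $F_{z,j}$ has a cycle $k_0\mapsto k_1\mapsto\cdots$ of length $t\ge3$, with indices taken modulo $t$. Put $x_s=z-e_{k_s}-e_{k_{s+1}}\in V$. The equation $F_{z,j}(k_s)=k_{s+1}$ says that $k_{s+1}\in N(x_s)$. Moreover,
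\[
x_{s-1}=x_s-e_{k_{s-1}}+e_{k_{s+1}},\qquad k_{s-1}\ne k_{s+1}.
\]
Hence $h(x_{s-1})\le h(x_s)$ for all $s$, and going round the cycle shows that all these values are equal. Lemma~\ref{lem:key}(iii) now gives $N(x_s)\subseteq N(x_{s-1})$ for all $s$, so these sets are equal too. In particular $k_0\in N(x_{-1})=N(x_0)$. This says that $F_{z,j}(k_1)=k_0$, contradicting $t\ge3$. The first claim follows from Proposition~\ref{prop:cycles}.

For the second claim, we show by induction on $|I|$ that $I\subseteq N(v)$ implies $h(v)\ge|I|-1$. This is clear for $|I|\le1$, so let $|I|\ge2$. If $\supp v$ misses $I$, apply Lemma~\ref{lem:key}(ii) to any $k\in\supp v$. This replaces $v$ by an $I$-point whose support meets $I$, without increasing $h$. So we may assume that there is a $k\in I\cap\supp v$. Lemma~\ref{lem:key}(ii), applied to $I\setminus\{k\}$, gives $p\in I\setminus\{k\}$ such that $v'=v-e_k+e_p$ is an $(I\setminus\{k\})$-point. By Lemma~\ref{lem:key}(i) for the pair $p,k$ and by induction,
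\[
h(v)\ge h(v')+1\ge|I|-1.\qedhere
\]
\end{proof}

We can now answer \cite[Question 4.5]{LS}.

\begin{theorem}\label{thm:axioms}
Let $u$ be any map from the lattice points of $(n-1)\Delta_{d-1}$ to the lattice points of $(d-1)\Delta_{n-1}$. Then $u$ is the degree map of a triangulation of $\Dprod$ if and only if its coordinates satisfy \textup{(U)} and \textup{(P)}. In that case $u$ is a bijection, and the triangulation is given by Theorem~\ref{thm:formula}.
\end{theorem}
\begin{proof}
Let $u$ be the degree map of a triangulation. By Theorem~\ref{thm:formula}, the coordinates that peak at $v$ in direction $i$ are the $v_i+1$ neighbours of $i$ in $T_v$. This proves (P). For (U), fix $j$ and write $a\in\Delta(n)$ as $v+e_k$ with $v\in V$. Put $i=T_v^k(j)$. The tope $T_v^k$ has degree vector $a$, so $a_i>0$, and $T_v^k=T_{a-e_i}^i$ by compatibility. Thus $(j,i)\in T_{a-e_i}$. By Theorem~\ref{thm:formula}, $u_j$ descends from $a-e_i$ in direction $i$.

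Conversely, assume (U) and (P). Proposition~\ref{prop:ordinal} yields a triangulation with $u_j(v)\ge|N_j(v)|-1$ for all $j$ and $v$. Since $T_v$ has $n+d-1$ edges, both sides sum to $d-1$ over $j$. So equality holds throughout, and $u$ is the degree map of this triangulation. It is injective by \cite{Pos}, and its source and target have the same size.
\end{proof}

\begin{example}
For $n=2$ we have $V=\{e_1,\dots,e_d\}$, and every function is unimodal. As $u_2=d-1-u_1$, axiom (P) says that $u_1$ is injective. This recovers the $d!$ triangulations of $\Delta_1\times\Delta_{d-1}$. For $n=d=3$, the identity map is a bijection satisfying (U). It violates (P), since $u_1$ and $u_3$ both peak at $2e_1$ in direction $2$.
\end{example}

\subsection{The number of triangulations}
Let $\mathcal{TS}(n,d)$ be the set of triangulations of $\Dprod$, and let $K=\binom{n+d-2}{d-1}$. For fixed $d$, the number of regular triangulations is $n^{(d-1)^2n+o(n)}$ by \cite{ACGG}. For $d=3$, Santos \cite{San} counted all triangulations asymptotically through lozenge tilings. The next result gives the order of the exponent for every $d$.

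\begin{theorem}\label{thm:count}
For $n\ge d\ge3$,
\[
\frac1d\Bigl\lfloor\frac nd\Bigr\rfloor^{d-1}\ \le\ \log_2|\mathcal{TS}(n,d)|\ \le\ 2d(d-1)K .
\]
In particular, $|\mathcal{TS}(n,d)|=2^{\Theta(n^{d-1})}$ for fixed $d$.
\end{theorem}
\begin{proof}
A triangulation is determined by the $nd$ sets $\{v : (j,i)\in T_v\}$. By Theorem~\ref{thm:formula}, deleting the $i$th coordinate turns such a set into an order ideal of $\{x\in\ZZ_{\ge0}^{d-1}:|x|\le n-1\}$. Fixing all but two coordinates cuts this region into triangles. In a triangle with $s$ points on each side, an order ideal is described by a lattice path of length $2s$, so there are at most $4^s$ of them. The numbers $s$ add up to $\binom{n+d-3}{d-2}$. Hence
\[
\log_2|\mathcal{TS}(n,d)|\le2nd\binom{n+d-3}{d-2}=\frac{2nd(d-1)}{n+d-2}\,K\le2d(d-1)K.
\]

For the lower bound put $t=\lfloor n/d\rfloor$. By the pigeonhole principle, there is an $S$ such that $s_1+\dots+s_d=S$ has at least $t^{d-1}/d$ solutions in $[t]^d$. Name $dt$ of the left nodes $j_{i,s}$, with $i\in[d]$ and $s\in[t]$. Let $G$ join $j_{i,s}$ to the right nodes $i$ and $i+1$ (modulo $d$), and join each remaining left node to the right node $1$. Give the edge $(j_{i,s},i+1)$ the height $s$ if $i<d$ and $s-S$ if $i=d$. Give all other edges height $0$.

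Each maximal cell of the resulting regular subdivision of $Q_G$ comes from some $y\in\RR^d$: every left node keeps those edges $(j,i)$ that minimise the height minus $y_i$. The node $j_{i,s}$ keeps two edges exactly when $y_{i+1}-y_i$ equals the height of $(j_{i,s},i+1)$. For each $i$ this happens for at most one $s$. So the cell is a tree unless it happens for every $i$. In that case the values $s_1,\dots,s_d$ sum to $S$, they determine $y$ up to an additive constant, and the cell has exactly one cycle.

Each solution gives one such cell, and no other maximal cell contains its cycle. This cell is an iterated pyramid over a circuit, so it has two triangulations. The faces it shares with other maximal cells are simplices, so the choices can be made independently. We obtain at least $2^{t^{d-1}/d}$ triangulations of $Q_G$. Each extends to a triangulation of $\Dprod$ by placing the remaining vertices \cite[Section 4.3]{DLRS}, and different ones have different extensions.
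\end{proof}

\section{Root polytopes and further questions}\label{sec:open}

Theorem~\ref{thm:formula} holds for every connected graph $G$, but Theorem~\ref{thm:axioms} is proved only for complete bipartite graphs. The obvious extension is false in general.

\begin{example}\label{ex:bridge}
Let $G$ consist of two $4$-cycles joined by an edge. Then $V_G=V_1\times V_2$ with $|V_1|=|V_2|=2$, and every cone $C_i(v)\cap V_G$ lies in a fibre of one of the two projections. Fix a triangulation of the first square. For the two points $s\in V_1$, choose different triangulations of the second square. For $(s,s')\in V_G$, form the union of the bridge, the tree at $s$ of the first square, and the tree at $s'$ of the triangulation chosen for $s$. These four spanning trees have distinct left degree vectors, and the rule of Theorem~\ref{thm:formula} recovers them from their degrees. However, they contain both perfect matchings of the second $4$-cycle, so they are not compatible.
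\end{example}

\begin{question}
Is the failure of $2$-connectivity the only obstruction? That is, do the analogues of (U) and (P) characterise the degree maps of triangulations of $Q_G$ for all $2$-connected $G$?
\end{question}

\begin{question}
If $\rho$ is assumed to be a bijection, does the first condition in Theorem~\ref{thm:chow}(c) imply the second?
\end{question}

\end{document}
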